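\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Subhomogeneity of Minimal Operator Systems\\ beyond Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all three-dimensional convex cones, polyhedral or not, whose
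minimal operator system is subhomogeneous. They form three families: cones
spanned by a subset of a conic with at most four boundary points, cones over
ovals of smooth cubics, and cones over epigraphs of rational operator convex
functions. We compute the subhomogeneity degree in each case, and every
positive integer occurs. In arbitrary dimension we prove that the extreme rays
of a semialgebraic cone with subhomogeneous minimal system consist, up to a
finite set, of pieces of algebraic curves with $2g+\gamma\le2$, where $g$ is
the genus and $\gamma$ the number of arcs. All such pieces occur, and for
moment cones of curves the inequality is also sufficient. Finally, no strictly
convex cone of dimension at least four has a subhomogeneous minimal system.
\end{abstract}

\section{Introduction}

A convex cone $C$ determines a cone of separable elements at every matrix
level, namely the sums of tensors $A\otimes c$ with $A\ge0$ and $c\in C$.
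These cones form the minimal operator system $C^{\min}$. It is
$d$-subhomogeneous if separability at all levels can be tested on compressions
to size $d$. Dually, the maximal matrix convex set over a base of the dual cone
is generated by its $d$-th level.

Subhomogeneous operator systems were introduced by Kiri \cite{Ki}.
Dannem\"uller and Netzer \cite{DN} gave several characterizations and asked
which cones, polyhedral or not, have a subhomogeneous minimal system. The cone
over a quadrilateral does \cite{DN,FMMS}. The main theorem of Netzer
\cite{N1} says that a three-dimensional \emph{polyhedral} cone does if and only
if it has at most four extreme rays; see \cite{EG} for a related construction at
level two. Outside the polyhedral class, the matrix Fej\'er--Riesz theorem
gives positive examples. Netzer \cite{N2} showed that the complex positive
semidefinite cones and the Lorentz cones of dimension at least four are negative
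ones.

Our first main result, Theorem~\ref{thm:three}, removes polyhedrality from the
three-dimensional classification and puts no other assumption in its place.
Triangles and quadrilaterals turn out to be the finite members of a larger
family, the closed subsets of a conic with at most four boundary points. There
are exactly two further families. Ovals of smooth cubics have subhomogeneity
degree three. Epigraphs of the functions
$\sum_{i=1}^k\alpha_it^2/(1-\lambda_it)$, which up to affine terms are the
rational operator convex functions \cite{BS}, have degree $k+1$. In particular,
the bound $d\le2$ of the polyhedral case disappears completely.

Our second main result, Theorem~\ref{thm:curves}, holds in every dimension. If
$C$ is semialgebraic and $C^{\min}$ is subhomogeneous, then all but finitely
many extreme rays lie on rational or elliptic curves. A rational curve
contributes at most two arcs, and an elliptic curve only entire ovals. This is
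best possible, and it classifies the moment cones of curves. The theorem
contains the non-subhomogeneity results of \cite{N2}. Without assuming
semialgebraicity, we also exclude all strictly convex cones of dimension at
least four. We do not obtain a full classification above dimension three.

The proofs combine a rank inequality for extreme positive maps with vector
bundles on real curves. Counting spans of kernel vectors goes back to Woronowicz
\cite{Wo}, and the relation between Hermitian pencils and bundles on real curves
to Vinnikov \cite{Vi}. We use flat unitary bundles as Abrahamse and Douglas
\cite{AD} do, and our genus bound parallels the success of rational dilation on
the annulus \cite{Ag} and its failure for two holes \cite{DM}. Two estimates in
Section~4 are in the spirit of non-exactness arguments for operator spaces
\cite{Pi}. A division between curves and surfaces also appears in Scheiderer's
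work on spectrahedral shadows \cite{Sc}. For scalar moment cones of elliptic
curves see \cite{BBS}, and for positivity certificates for matrix polynomials
on unions of intervals see \cite{JZ,Za}.

\section{Preliminaries}

Throughout, $C\subseteq V$ is a proper (closed, pointed, full-dimensional)
convex cone in a real vector space of dimension $n$. We fix an interior point
$u$, a Euclidean norm, and a compact base $K$ of $C$, which we also view in the
projective space of $V$. The set of extreme points of $K$ is $E$. The letter
$M$ denotes constants that may change from line to line.

An \emph{atom} of size $s$ is a tensor $vv^*\otimes c$ with $0\ne v\in\C^s$ and
$c\in E$. Proportional atoms are not counted as different. The cone
$C_s^{\min}\subseteq\Her_s\otimes V$ consists of the finite sums of atoms.
Under the pairing $\langle Y,vv^*\otimes c\rangle=v^*Y(c)v$, its dual consists
of the \emph{positive maps of size $s$}, the linear maps $Y\colon V\to\Her_s$
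with $Y(c)\ge0$ for $c\in C$. The \emph{rank} of $Y$ is that of $Y(u)$. We call
$Y$ \emph{nondegenerate} if it has rank $s$, and \emph{extreme} if it spans an
extreme ray. A positive map of rank $r$ has the form $R^*XR$, with $X$ positive
of size $r$ and $X(u)=I$, and it is extreme if and only if $X$ is. A point
$c\in E$ with $\ker Y(c)\ne0$ is a \emph{contact} of $Y$.

By \cite[Theorem~4.1]{DN}, the following are equivalent for a
finite-dimensional operator system, and they define
\emph{$d$-subhomogeneity}:
\begin{itemize}
\item it embeds into $\Mat_d$ over a commutative $C^*$-algebra;
\item an element is positive as soon as all its compressions to size $d$ are;
\item every positive element of the dual system is a finite sum of compressions
of positive elements of size $d$.
\end{itemize}
Hence the subhomogeneity degree $d(C)\in\mathbb N\cup\{\infty\}$ of $C^{\min}$
is the supremum of the ranks of the extreme positive maps. The sums of maps of
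rank at most $d$ form a closed cone at each level. To prove $d(C)\le d$, it is
therefore enough to decompose maps that are positive definite on $K$.

A point $a$ of a compact convex set is \emph{round} if some affine function
$\varphi$ satisfies $\varphi(a)=0$ and $\varphi(c)\ge|c-a|^2$ on the set. Points
at maximal distance from a given point are round. By the proof of Straszewicz's
theorem \cite[Theorem~18.6]{Ro}, the round points are thus dense among the
extreme points.

\begin{lemma}\label{lem:perm}
\begin{enumerate}
\item If proper cones $C_j$ with $d(C_j)\le d$ converge to $C$, in the sense
that their bases converge to $K$ in the Hausdorff metric, then $d(C)\le d$.
\item Let $d(C)\le d$ and let $Y$ be a positive map of size $s$. Call a linear
map $\beta\colon V\to\Her_r\otimes\Her_s$ \emph{$Y$-positive} if the form
$\beta(c)$ is positive semidefinite on $\C^r\otimes\ker Y(c)$ for all $c\in K$.
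On these subspaces, every $Y$-positive map agrees with a finite sum of
$Y$-positive maps of the form $(R\otimes I)^*\beta'(R\otimes I)$ with
$R\in\Mat_{sd,r}(\C)$.
\item Every nonzero face $F$ of $C$ satisfies $d(F)\le d(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A map of size $s$ that is positive definite on $K$ is positive on $C_j$ for
large $j$. It is then a sum of at most $ns^2$ maps of rank at most $d$ that are
positive on $C_j$. The summands are bounded, since the $C_j$ eventually contain
a fixed ball around $u$. Pass to a convergent subsequence.

(2) Let $W$ be the span of the face of $C_s^{\min}$ annihilated by $Y$. The
cones $C_{rs}^{\min}\cap(\Her_r\otimes W)$ form an operator system on $W$. They
are generated by the atoms $vv^*\otimes c$ with $v\in\C^r\otimes\ker Y(c)$, so
their duals consist of the restrictions of the $Y$-positive maps. Every
$d$-dimensional subspace of $\C^r\otimes\C^s$ lies in some $U\otimes\C^s$ with
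$\dim U\le sd$. Thus positivity in this system can be tested on compressions to
size $sd$, and the equivalence above gives the claim.

(3) For exposed faces this is (2) with $s=1$. Every face is reached by passing
to exposed faces finitely many times.
\end{proof}

If $d=d(C)$ is finite, let $\cX$ be the nonempty set of nondegenerate extreme
maps $X$ of size $d$ with $\tr X(u)=1$. The next result forces these maps to
have large kernels.

\begin{proposition}\label{prop:rank}
Let $d=d(C)<\infty$, and let $T=\sum_{i=1}^mv_iv_i^*\otimes c_i$ be a sum of
atoms of size $s$ such that the tensors $v_i\otimes c_i$ are linearly
independent. For $c\in E$, let $U_c$ be the span of all $v$ for which
$vv^*\otimes c$ occurs in some decomposition of $T$ into atoms. Then
\[
 \sum_{c\in E}\dim U_c\cdot\dim\ker X(c)\ \ge\ (m-s)\,d
\]
for all $X$ in a dense subset of $\cX$. If only finitely many $U_c$ are nonzero,
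this holds for all $X\in\cX$.
\end{proposition}

\begin{proof}
The last statement follows from the first by upper semicontinuity. For
$X\in\cX$ define
\[
 L_X\colon(\C^d)^m\to\Mat_{d,s}(\C),\qquad
 (g_i)\mapsto\sum_iX(c_i)^{1/2}g_iv_i^* .
\]
The rank of $L_X$ is lower semicontinuous, hence locally constant on a dense
open subset of $\cX$. Take $X$ in this subset and round in the compact convex
set of positive maps $X'$ of size $d$ with $\tr X'(u)=1$. Such $X$ are dense in
$\cX$. Roundness gives $T_X\in C_d^{\min}$ with $\langle X,T_X\rangle=0$ and
$\langle X',T_X\rangle\ge\|X'-X\|^2$ for all these $X'$.

Let $h_1,\dots,h_m\in\C^d$ satisfy $\sum_iX(c_i)h_iv_i^*=0$, and put
$W=\sum_iv_ih_i^*\otimes c_i$. We claim that for small $\varepsilon>0$,
\begin{equation}\label{eq:block}
 \begin{pmatrix}T&\varepsilon W\\ \varepsilon W^*&T_X\end{pmatrix}
 \in C^{\min}_{s+d}.
\end{equation}
It suffices to pair with maps $R^*X'R$, where $X'$ is extreme of size at most
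$d$, $X'(u)=I$ and $R=(\phi,\psi)$. We may assume $\tr\psi^*\psi=1$. With
$X''=\psi^*X'\psi$, the pairing equals
$\alpha+2\varepsilon\operatorname{Re}\beta+\delta$, where
\[
 \alpha=\sum_i\|X'(c_i)^{1/2}\phi v_i\|^2,\qquad
 \beta=\sum_i(\phi v_i)^*X'(c_i)\psi h_i,\qquad
 \delta=\langle X'',T_X\rangle .
\]
We need $|\beta|^2\le M\alpha\delta$ with a uniform constant. Cauchy--Schwarz
gives $|\beta|^2\le M\alpha$, which is enough if $X''$ lies outside a fixed
neighborhood of $X$.

If $X''$ is close to $X$, then $\psi$ is invertible and $X''\in\cX$. Replace
$(X',\phi,\psi)$ by $(X'',\psi^{-1}\phi,I)$. Now $\alpha=\|L_{X''}^*\phi\|^2$ and
$\beta=\tr(\phi^*\eta)$, where $\eta=\sum_iX''(c_i)h_iv_i^*$. The matrix $\eta$
lies in the range of $L_{X''}$, and $\|\eta\|\le M\|X''-X\|\le M\sqrt\delta$.
Since $L_{X''}$ has the same rank as $L_X$, its pseudoinverse is bounded. Thus
$\eta=L_{X''}g$ with $\|g\|\le M\sqrt\delta$, and
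$|\beta|\le\sqrt\alpha\,\|g\|$. This proves \eqref{eq:block}.

Decompose \eqref{eq:block} into atoms with vectors $(w_j,x_j)$ and points
$b_j\in E$. The diagonal blocks show that $w_j\in U_{b_j}$ and
$x_j\in\ker X(b_j)$. So $W=\varepsilon^{-1}\sum_jw_jx_j^*\otimes b_j$ lies in a
fixed space whose dimension is at most the sum in the statement. On the other
hand, the admissible tuples $(h_i)$ form a space of dimension at least $(m-s)d$,
and they are determined by $W$.
\end{proof}

Our positive examples come from curves. A \emph{curve piece} $(\Gamma,S)$
consists of a smooth, projective, geometrically irreducible real curve $\Gamma$
and a nonempty closed semialgebraic set $S\subseteq\Gamma(\R)$ without isolated
points. Thus $S$ is a disjoint union of components of $\Gamma(\R)$, called
ovals, and of closed arcs. We write $g$ for the genus and $\gamma$ for the
number of arcs.

If $S\ne\Gamma(\R)$, there is a double cover $\pi\colon\widehat\Gamma\to\Gamma$
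of real curves, branched exactly over the endpoints of the arcs, with
$\pi(\widehat\Gamma(\R))=S$. Indeed, by Witt's theorem \cite{Wi} some
$\tau\in\R(\Gamma)$ is positive on $S$ and negative on $\Gamma(\R)\setminus S$,
apart from finitely many points. Its divisor is congruent modulo two to
$\partial S+D+\overline D$ for some divisor $D$. Since the complex Jacobian is
divisible, some $f\in\C(\Gamma)$ has divisor congruent modulo two to $D$, or to
$D$ plus a real point. Adjoin a square root of $\tau/(f\bar f)$. The genus of
$\widehat\Gamma$ is $\hat g=2g+\gamma-1$. If $S=\Gamma(\R)$, we put
$\widehat\Gamma=\Gamma$. In both cases,
\[
 \hat g\le1\quad\Longleftrightarrow\quad2g+\gamma\le2 .
\]

Let $\cL$ be a real line bundle on $\Gamma$ whose real fibers over $S$ are
continuously oriented. A \emph{positive matrix of sections} is an element of
$\Her_s\otimes H^0(\cL)$ that is positive semidefinite on $S$. Its \emph{rank}
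is the codimension of the space of constant vectors that it annihilates. If some
section is strictly positive on $S$, the positive evaluations at points of $S$
generate a proper cone $C(S,\cL)\subseteq H^0(\cL)^*$, the \emph{moment cone}.
Its positive maps are the positive matrices of sections.

\begin{proposition}\label{prop:tame}
If $2g+\gamma\le2$ and $\deg\cL>0$, then
$d(C(S,\cL))\le\frac12\deg\pi^*\cL+1-\hat g$.
\end{proposition}

\begin{proof}
We can pull a matrix of sections back to $\widehat\Gamma$, decompose it there,
and average the summands over the covering involution. Averaging does not
increase the rank, so we may assume $S=\Gamma(\R)$ and $g\le1$. Then
$\deg\cL=2m$ is even.

Let $Y$ be positive definite on $S$. View it as a Hermitian pairing
$h\colon\cE\otimes\overline\cE\to\cL$ on the trivial bundle $\cE=\cO^s$ over
$\Gamma(\C)$, where the bar denotes the conjugate bundle. If $h$ degenerates at
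$z$, then $z\ne\bar z$. Enlarge $\cE$ by allowing a simple pole at $z$ in the
direction of a null vector. This changes $\overline\cE$ only at $\bar z$, so $h$
stays regular, and $\det h$ loses two zeros. After finitely many steps $h$ is
perfect, and $\deg\cE=ms$.

The restriction of $h$ to a subbundle $\cE'$ is definite at real points. Its
determinant is therefore a nonzero section of a line bundle of degree
$2(m\rk\cE'-\deg\cE')$. So $\cE'$ has slope at most $m$, and in case of equality
it is an orthogonal direct summand. Hence $\cE$ is an orthogonal sum of stable
bundles of slope $m$. In genus at most one, stable bundles of integral slope are
line bundles, by Grothendieck's splitting theorem and \cite{At}. The
corresponding summands of $Y$ factor through spaces of sections of dimension
$m+1-g$.
\end{proof}

\section{Cones in dimension three}

In this section $n=3$, so $K$ is a planar convex body and $E$ is closed. For
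finite $E$, the following theorem is the classification of \cite{N1}.

\begin{theorem}\label{thm:three}
Let $C$ be any three-dimensional proper cone. Then $C^{\min}$ is subhomogeneous
if and only if one of the following holds.
\begin{enumerate}
\item[(a)] The set $E$ lies on a smooth conic and has at most four boundary
points relative to it. Here $d(C)=1$ if $K$ is a triangle, and $d(C)=2$
otherwise.
\item[(b)] The boundary of $K$ lies on a smooth cubic. Here $d(C)=3$.
\item[(c)] Up to linear isomorphism, $C$ is the closed cone generated by
\[
 \{(1,t,y)\mid t\in J,\ y\ge f(t)\},\qquad
 f(t)=\sum_{i=1}^k\frac{\alpha_it^2}{1-\lambda_it},
\]
where $k\ge2$, all $\alpha_i>0$, the $\lambda_i\in\R$ are distinct, and $J\ni0$
is an open interval containing no pole of $f$. Here $d(C)=k+1$.
\end{enumerate}
\end{theorem}

For example, the convex hull of a circular arc and two further points of the
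circle gives a $2$-subhomogeneous system, while three further points destroy
subhomogeneity. The exponential cone and the cone over a lens bounded by two
circular arcs do not occur in the list.

A smooth conic is \emph{circumscribed} if $C$ lies in one of the two convex
cones that it bounds. The circumscribed conics are exactly the curves
$\det Y=0$ for injective positive maps $Y$ of size two. A conic containing five
points of $E$ is smooth, and these points lie on the boundary of the same convex
cone. Otherwise three of them on one cone and one on the other would, after
scaling and ordering, satisfy $c_1+c_3=c_2-c_4$, contrary to the extremality of
$c_2$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:three}]
(a) Triangles and quadrilaterals are covered by \cite[Theorem~6.1]{DN}. For
infinite $E$, we identify $E$ with a subset of $\mathbb P^1(\R)$, and positive
maps with quadratic matrix polynomials that are positive semidefinite on $E$.
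For two arcs, Proposition~\ref{prop:tame} gives $d(C)\le2$. The whole conic, one
arc, and an arc with one point are limits of this case, so
Lemma~\ref{lem:perm} applies.

It remains to treat $E=\{0\}\cup[a,b]\cup\{\infty\}$ with $0<a<b$. Let $Y(t)$
have size $s$ and be positive definite on $E$. Choose $P\ge0$ of maximal trace
such that $Y'(t)=Y(t)-tP\ge0$ on $[a,b]$. The term $tP$ is a sum of positive
maps of rank one. By Rellich's theorem, $Y'$ has analytic eigenvalues $\mu_j(t)$
and orthonormal eigenvectors $w_j(t)$ on $\R$. Each $\mu_j$ is positive at $0$
and for large $t$. By maximality of $P$, the function
\[
 x^*Y'(t)^{-1}x=\sum_j|w_j(t)^*x|^2/\mu_j(t)
\]
is unbounded on $[a,b]$ for every $x\ne0$. A zero of order $m$ of some $\mu_j$
is cancelled by $\lceil m/2\rceil$ linear conditions on $x$. Summing over all
zeros in $[a,b]$, we get $\sum\lceil m/2\rceil\ge s$. An odd order can only occur
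at $a$ or $b$, and it forces another zero of the same $\mu_j$ in $(0,a)$ or
$(b,\infty)$, respectively. So all $2s$ zeros of $\det Y'$ are positive. Hence
$Y'$ is positive semidefinite on the two arcs $[-\infty,0]$ and $[a,b]$, and the
previous case applies.

(b) Proposition~\ref{prop:tame} applies with $\cL=\cO(1)$, $\hat g=1$ and
$\deg\pi^*\cL=6$.

(c) By Lemma~\ref{lem:perm} we may assume that $\overline J=[a,b]$ is compact and
contains no pole. Consider the three positive maps
\[
 x_1-ax_0,\qquad bx_0-x_1,\qquad
 \begin{pmatrix}x_2&x_1w^T\\ x_1w&
 \operatorname{diag}(x_0-\lambda_ix_1)\end{pmatrix},
 \qquad w=(\sqrt{\alpha_i})_i .
\]
Suppose they are positive definite at $(T_0,T_1,T_2)\in\Her_s^3$. After a
congruence, $T_0=I$ and $T_1$ is diagonal with entries in $J$. A Schur complement
gives $T_2\ge f(T_1)$. Both $(I,T_1,f(T_1))$ and $(0,0,T_2-f(T_1))$ lie in
$C_s^{\min}$. By taking closures, the three maps define $C^{\min}$ at all levels,
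so $d(C)\le k+1$.
\end{proof}

For the converse we use some elementary facts. An \emph{edge} is a
one-dimensional face of $K$. Let $Y$ be a nondegenerate extreme map of size at
least two. It is not congruent to a block-diagonal map. Normalizing $Y(u)=I$, we
see that
\begin{equation}\label{eq:facts}
 Y\text{ is injective},\qquad
 \ker Y(a)\cap\ker Y(b)=0\quad\text{for distinct }a,b\in E .
\end{equation}
Indeed, otherwise the values of $Y$ would commute or have a common eigenvector.
Moreover, $\dim\ker Y(c)$ is the multiplicity $\mult_c\det Y$.

The first lemma produces extreme maps with many contacts.

\begin{lemma}\label{lem:many}
\begin{enumerate}
\item Let $s\in\{2,3\}$, let $a_1,\dots,a_s\in E$ be distinct, and suppose that
some nondegenerate extreme map $Y$ of size $s$ satisfies $Y(a_i)e_i=0$ for all
$i$. After moving the $a_i$ arbitrarily little within $E$, there is such a map
with $\sum_{c\in E}\dim\ker Y(c)\ge2s-1$.
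\item If distinct points $a,b\in E$ do not span an edge, there are nondegenerate
extreme maps of size two with at least three contacts, two of them arbitrarily
close to $a$ and $b$. If $E$ is finite, there is one with at least four contacts.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $T=\sum_ie_ie_i^*\otimes a_i$. The boundary of $C_s^{\min}$ is the graph
of a convex function of $3s^2-1$ variables, and $Y$ corresponds to an extreme
subgradient at $T$. The sums of at most $m$ atoms form a set of Hausdorff
dimension at most $2sm$. For $m=2s-2$ this is less than $3s^2-1$.

A subdifferential is the convex hull of the limits of gradients taken outside any
prescribed null set \cite[Theorem~2.5.1]{Cl}. So there are boundary points
$T'\to T$, none a sum of $2s-2$ atoms, with unique supporting rays $Y'\to Y$. The
maps $Y'$ are extreme and eventually nondegenerate. Each $T'$ is a sum of at most
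$\sum_c\dim\ker Y'(c)$ atoms, so this number is at least $2s-1$.

Along a subsequence, decompositions of $T'$ into at most $3s^2$ atoms converge
to a decomposition of $T$. The diagonal entries of $T$ show that the latter uses
exactly the atoms $e_ie_i^*\otimes a_i$. Thus $Y'$ has contacts near the $a_i$
with kernel vectors near the $e_i$. A congruence finishes the proof.

(2) We may assume that $a$ and $b$ are round, with functions $\varphi$ and
$\psi$. Let $0\ne\beta\in V^*$ vanish at both. For small $\varepsilon>0$, the map
$\left(\begin{smallmatrix}\varphi&\varepsilon\beta\\
\varepsilon\beta&\psi\end{smallmatrix}\right)$ is positive. Its summands of rank
one are diagonal, since no supporting line contains $a$ and $b$. So it has a
nondegenerate extreme summand, and (1) applies. If $E$ is finite, the sums of
three atoms form a set of dimension at most $9<11$, and the same proof gives four
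contacts.
\end{proof}

In particular, $d(C)=1$ only for triangles. From now on let
$2\le d=d(C)<\infty$. For $X\in\cX$ write $\kappa(c)=\dim\ker X(c)$, so that
$\kappa(c)<d$ by \eqref{eq:facts}.

The \emph{gaps} of a circumscribed conic $Q$ are the components of
$Q\setminus E$. If two gaps have four distinct endpoints, we call the set of
these endpoints a \emph{frame}. If $Q$ contains at least four points of $E$ and
carries no frame, then $Q\cap E$ has at most three boundary points in $Q$.

\begin{lemma}\label{lem:conics}
Let $X\in\cX$, let $Q$ be a circumscribed conic, and put $A=Q\cap E$.
\begin{enumerate}
\item If $[a,b]$ is an edge, then $\mult_ap+\mult_bp=\deg p$ for every factor $p$
of $\det X$.
\item If $|A|=3$, then $\sum_{c\in A}\kappa(c)\ge d$.
\item Every frame $\Phi$ satisfies $\sum_{c\in\Phi}\kappa(c)\ge2d$.
\item If $|A|\ge4$ and $Q$ carries no frame, then $\det X$ vanishes on $Q$.
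\end{enumerate}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:rank} for $T=a+b$ gives $\kappa(a)+\kappa(b)\ge d$. By
\eqref{eq:facts}, $\det X(a+b)\ne0$. So each factor $p$ satisfies
$\mult_ap+\mult_bp\le\deg p$, and equality must hold throughout. This is (1).

Write $Q=\{\det Y=0\}$ and parametrize it quadratically by $z(t)$. The kernel of
$Y(z(t))$ is spanned by a vector $v(t)$ of degree one. The tensors
$v(t)\otimes z(t)$ trace a twisted cubic, so any four are independent. If $T$ is
a sum of atoms annihilated by $Y$, then $\dim U_c\le1$ on $A$ and $U_c=0$
elsewhere. So Proposition~\ref{prop:rank} gives (2).

The linear functionals on $\Her_2\otimes V$ restrict to all real binary quartics
on the curve $v(t)v(t)^*\otimes z(t)$. If $Q$ carries the frame $\Phi$, some
quartic vanishes on $\Phi$ and is positive on $A\setminus\Phi$. For the sum of
the four atoms over $\Phi$ we thus have $U_c=0$ outside $\Phi$. This gives (3).

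The conclusion of (4) is a closed condition on $X$. Applying
Proposition~\ref{prop:rank} to any four atoms over $A$, we may therefore assume
$\sum_{c\in A}\kappa(c)\ge2d$. Suppose $\det X(z(t))$ is not identically zero. It
has $2d$ zeros. Its order at $c\in A$ is at least $\kappa(c)$, and by positivity
at least $2\kappa(c)$ at interior points of $A$. So $\kappa$ vanishes on the
interior of $A$. There must then be three boundary points, and the ranks of $X$
at them add up to $d$. These points form a basis of $V$, so $X$ is congruent to a
diagonal map, a contradiction.
\end{proof}

We need one further inequality, which comes from level three.

\begin{lemma}\label{lem:five}
Let $X\in\cX$, and let $a_1,a_2,a_3\in E$ be distinct points near which
$\partial K$ is analytic with positive curvature. Suppose that no circumscribed
conic contains all three. After moving them arbitrarily little, either they lie
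on an irreducible cubic containing infinitely many points of $E$, or there are
$c,c'\in E$ with
\[
 \rk X(c)+\rk X(c')\le\kappa(a_1)+\kappa(a_2)+\kappa(a_3).
\]
\end{lemma}

\begin{proof}
\emph{An extreme map of size three.} Let $\varphi_i\ge0$ define the tangent at
$a_i$. Let $\beta_{ij}=\beta_{ji}$ define the line through $a_i$ and $a_j$,
scaled so that the supremum of $\beta_{ij}^2/(\varphi_i\varphi_j)$ on the
interior of $K$ is one. The positive maps with $Y(a_i)e_i=0$ for all $i$ form a
face. Their entries are $Y_{ii}=y_{ii}\varphi_i$ and $Y_{ij}=y_{ij}\beta_{ij}$
with scalars $y_{ij}$.

An extreme member of rank at most two has a zero diagonal entry, since otherwise
the $a_i$ would lie on a line or on a circumscribed conic. Hence it satisfies
$\sum_{i\ne j}|y_{ij}|\le\sum_iy_{ii}$, and so does every sum of such members.
This inequality fails for $y_{ii}=1$ and $y_{ij}=\mathrm i/\sqrt3$ $(i<j)$. That
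choice does define a positive map, because a real skew-symmetric $3\times3$
matrix with entries in $[-1,1]$ has norm at most $\sqrt3$. So the face contains a
nondegenerate extreme map $Y$. By Lemma~\ref{lem:many} we may assume
$\sum_c\dim\ker Y(c)\ge5$.

\emph{Infinitely many contacts.} In this case either the first alternative holds,
or $\det Y$ has a conic factor $Q$ with infinitely many contacts. We exclude the
latter. Such a conic is circumscribed, since it contains five points of $E$ and
misses the interior of $K$. Parametrize it by $z(t)$. Then $Y(z(t))$ has generic
rank two, and its adjugate shows that it has a primitive polynomial kernel vector
$v(t)$ of degree at most two. This vector is not constant, as $Y$ is
nondegenerate.

If the $v(t)$ span a plane, the compression of $Y$ to this plane has determinant
$Q$, and $v$ has degree one. The off-diagonal row annihilates $v(t)$, so it is a
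constant combination of the two rows of the compression. Then $Y$ is congruent to
a block-diagonal map. Otherwise $v(t)=(1,t,t^2)^T$ in a suitable basis, and
\[
 Y(z(t))=G(t)^*hG(t),\qquad
 G(t)=\begin{pmatrix}t&-1&0\\0&t&-1\end{pmatrix},
\]
with $h$ constant for degree reasons, and $h>0$. Splitting $h$ into two matrices
of rank one splits $Y$ into two maps that are positive on $Q$, hence on $C$. Both
cases contradict extremality.

\emph{Finitely many contacts.} First, $\ker Y(a_i)=\C e_i$. If, say,
$\ker Y(a_1)$ were a plane, the compression of $Y$ to it would be congruent to
$\varphi_1I_2$, with off-diagonal column $\varphi_1b+\beta_{12}b'$. A congruence
removes $b$, and then a vector orthogonal to $b'$ splits off.

Call the atoms $e_ie_i^*\otimes a_i$ \emph{old}, and the other atoms annihilated
by $Y$ \emph{new}. Use $a_1,a_2,a_3$ as a basis of $V$, so that $v\otimes c$ is a
$3\times3$ matrix of rank one. The old atoms give the diagonal matrix units. For
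a new atom, $c$ has no zero coordinate, and $v$ has at least two nonzero
coordinates by \eqref{eq:facts}. The off-diagonal part of $v\otimes c$ is
therefore nonzero, and up to scaling it determines the atom. So the tensors
$v\otimes c$ of the old atoms and of any two new atoms are independent.

It follows that the old atoms and any three new atoms are independent in
$\Her_3\otimes V$. Indeed, suppose $\sum_{j=1}^6\theta_jv_jv_j^*\otimes c_j=0$,
where the sixth atom is new and $\theta_6\ne0$. Applying this to vectors
orthogonal to $v_6$ shows that each $v_j$ with $\theta_j\ne0$ is parallel to
$v_6$. By \eqref{eq:facts} this leaves only $j=6$, which is absurd.

Let $F$ be the face of $C_3^{\min}$ annihilated by $Y$. The old atoms generate a
face of $F$. Modulo its span, $F$ becomes a pointed cone with a compact base $P$,
generated by the new atoms. These give at least two points of $P$, all distinct,
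and no three are collinear. By \eqref{eq:facts}, at most one contact has a
two-dimensional kernel. So the points form a finite set together with at most one
ellipsoid.

If $P$ has an isolated extreme point, its cone of feasible directions there is
closed and pointed, and an extreme ray gives a one-dimensional face of $P$. This
face contains exactly two new atoms. Otherwise $P$ is the solid ellipsoid, and
the finite set is empty because no three points are collinear. In both cases we
can add two new atoms, over points $c$ and $c'$, to the old ones and obtain an
element $T$ with $\sum_b\dim U_b=5$. Here $c=c'$ in the second case.
Proposition~\ref{prop:rank} gives
$\sum_i\kappa(a_i)+\kappa(c)+\kappa(c')\ge2d$, as claimed.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:three}]
\emph{Step 1: if there is a frame $\Phi$, then $d=2$ and $E$ lies on a conic.}
Scale and order the points of $\Phi$ so that $c_1+c_3=c_2+c_4$, which is an
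interior point. Given $X\in\cX$, normalize its value there to $I$. By
Lemma~\ref{lem:conics}(3), the four ranks $\rk X(c_i)$ add up to at most $2d$. So
$X(c_1),X(c_3)$ and $X(c_2),X(c_4)$ are pairs of complementary projections. An
irreducible pair of projections has size at most two \cite{Ha}. Thus $d=2$, and
the conic of every $X\in\cX$ contains $\Phi$.

Each $a\in E\setminus\Phi$ lies on a unique conic $Q_a$ through $\Phi$, which
depends continuously on $a$. For distinct $a,b\in E\setminus\Phi$ we have
$Q_a=Q_b$. This follows from Lemma~\ref{lem:conics}(1) if they span an edge, and
from Lemma~\ref{lem:many}(2) otherwise. So $E$ lies on a conic.

\emph{Step 2: if $E$ lies on a conic, then {\rm(a)} holds.} We may assume
$|E|\ge5$, so the conic is circumscribed. Let $q\ge0$ on $C$ be its equation. If
it carries no frame, (a) holds. Otherwise $d=2$ by Step~1. Let
$\varphi,\psi\ge0$ define the chords of two gaps forming a frame $\Phi$. For
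small $\varepsilon>0$, the conic $q+\varepsilon\varphi\psi=0$ is circumscribed
and meets $E$ exactly in $\Phi$. Its positive map $Y$ is extreme. Indeed, for a
summand $Y'$, the cubic vector $Y'(z(t))v(t)$ has four zeros, in the notation of
Lemma~\ref{lem:conics}. So it vanishes, and $Y'$ is a multiple of $Y$.

Every gap of $q=0$ spans an edge. By Lemma~\ref{lem:conics}(1), applied to $Y$,
its endpoints lie in $\Phi$. So $E$ has four boundary points.

From now on assume that $E$ does not lie on a conic, so there is no frame. Fix
$X\in\cX$.

\emph{Step 3: $\det X$ vanishes on $E$.} Suppose $\kappa(a)=0$ for some $a\in E$.
By Lemma~\ref{lem:conics}(1), no edge ends at $a$. So $a$ is not isolated in $E$,
and there is another $b\in E$ with $\kappa(b)=0$. Lemma~\ref{lem:many}(2) gives a
circumscribed conic with at least three contacts, two of which have $\kappa=0$.
This contradicts Lemma~\ref{lem:conics}(2) or (4).

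\emph{Step 4: $E$ lies on an irreducible curve.} Factor
$\det X=\prod_ip_i^{m_i}$ into distinct irreducible real forms. Then
\begin{equation}\label{eq:rank}
 \rk X(c)=\sum_im_i(\deg p_i-\mult_cp_i).
\end{equation}
The reduced curve $\prod_ip_i=0$ has degree at least three. By
Lemma~\ref{lem:conics}(1), every edge ends at one of its singular points, so there
are finitely many edges. Also $E$ is infinite, since otherwise
Lemma~\ref{lem:many}(2) would give a frame. Thus $E$ consists of finitely many
points and arcs, and some factor $p_1$ vanishes on an arc of $E$. Such a factor
is not a product of lines, so its multiplicity at every point is less than its
degree.

Suppose a second factor $p_2$ vanishes on an arc of $E$. Choose general points
$a_1,a_2$ on the first arc and $a_3$ on the second. Then
$\sum_i\kappa(a_i)=2m_1+m_2<d$, and no irreducible factor vanishes at all three
points. By Lemma~\ref{lem:conics}(2) and (4), no circumscribed conic contains
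them. By \eqref{eq:rank}, all ranks are at least $m_1+m_2$. Both alternatives of
Lemma~\ref{lem:five} are therefore impossible.

So $p_1$ vanishes on all arcs of $E$. The isolated points of $E$ are endpoints of
edges, and $p_1$ vanishes there by Lemma~\ref{lem:conics}(1). In particular
$e=\deg p_1\ge3$.

\emph{Step 5: either {\rm(b)} holds, or $p_1$ has multiplicity $e-1$ at a point
of $E$.} Let $e\ge4$, and choose three general points on an arc. Then
$\sum_i\kappa(a_i)=3m_1<d$, so again no circumscribed conic contains them.
Lemma~\ref{lem:five} gives $c\in E$ with $\rk X(c)<2m_1$, and \eqref{eq:rank}
shows $\mult_cp_1=e-1$.

Let $e=3$. If there is an edge, one of its endpoints is a double point.
Otherwise $E=\partial K$, so the interior of $C$ is a component of
$\{p_1\ne0\}$. If the cubic is smooth, (b) holds. If not, its unique singular
point $z$ is real, and $p_1(z+tu)$ has at most one nonzero root. After replacing
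$z$ by $-z$ if necessary, it has no positive root. Hence $z\in C$.

\emph{Step 6: a point $c\in E$ of multiplicity $e-1$ gives {\rm(c)}.} By
B\'ezout's theorem all other points of the curve are smooth, so every edge ends
at $c$. Choose coordinates in which $c=(0,0,1)$, the forms $x_0$ and $x_2$ are
nonnegative on $C$, and $(1,0,0)$ is an inner point of an arc of $E$. Then
$p_1=x_2q(x_0,x_1)-r(x_0,x_1)$ with coprime forms $q$ and $r$.

The matrix $X(x+\mathrm iy)$ is invertible for $x\in V$ and $y$ interior to $C$,
in particular for $y=(y_0,0,y_2)$ with $y_0,y_2>0$. So the real rational function
$\omega(\zeta)=r(\zeta,1)/q(\zeta,1)$ takes no value in the open upper half-plane
when $\zeta$ lies there. Such a function has the form
\[
 \omega(\zeta)=\alpha-\beta\zeta+\sum_{i=1}^k\frac{\alpha_i}{\zeta-\lambda_i}
\]
with $\alpha_i>0$ and distinct real $\lambda_i$. In the chart $x_0=1$, our curve
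is the graph of $f(t)=t\,\omega(1/t)$. It touches the $t$-axis at the origin, so
$\alpha=\beta=0$. This graph is an irreducible curve of degree $k+1$, so
$k=e-1\ge2$.

In the same chart, the interior of $C$ is the strict epigraph of a convex
function on an open interval $J\ni0$. Since all edges end at $c$, the graph of
this function consists of extreme points. So the function is $f$, and (c) holds.

Finally, in (b) and (c) the set $E$ contains an arc of an irreducible curve of
degree $3$ or $k+1$. By Step~3, this degree is a lower bound for $d(C)$.
\end{proof}

\section{Higher dimensions}

Every curve in Theorem~\ref{thm:three} is rational or elliptic and carries at
most two arcs. This feature persists in all dimensions.

\begin{theorem}\label{thm:curves}
Let $C$ be a proper cone of any dimension such that $C^{\min}$ is
subhomogeneous.
\begin{enumerate}
\item No nonempty relatively open subset of $\overline E$ is a $C^2$-submanifold
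of dimension at least two.
\item If $C$ is semialgebraic, then $E$ differs by a finite set from a finite
union of birational images of curve pieces $(\Gamma,S)$, lying on distinct
irreducible curves and each satisfying $2g+\gamma\le2$.
\end{enumerate}
\end{theorem}

The proof has three ingredients. We first construct positive maps of large rank
for moment cones of high degree. We then find such moment cones inside the higher
levels of $C^{\min}$, provided that a suitable positive map is singular along the
curve. Finally we show that subhomogeneity supplies this map.

\begin{proposition}\label{prop:wild}
Let $2g+\gamma\ge3$, and let $\cL$ be oriented over $S$ with
$\deg\cL>4\hat g$. For every $r$ there is a positive matrix of sections of $\cL$
that is not a sum of positive matrices of sections of rank less than $r$.
\end{proposition}

\begin{proof}
The bundle $\pi^*\cL$ is globally generated and oriented over all of
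$\widehat\Gamma(\R)$. By Stone--Weierstrass it has a rational section that is
finite and positive at every real point. Its divisor has the form
$D+\overline D$. So $\pi^*\cL\cong\cA\otimes\overline\cA$ with $\cA=\cO(D)$,
compatibly with the orientation, and $\deg\cA>2\hat g$.

The quotient $\Sigma$ of $\widehat\Gamma(\C)$ by conjugation is a surface with
boundary, and $\pi_1(\Sigma)$ is free of rank $\hat g\ge2$. Choose an irreducible
unitary representation of dimension $r$, and pull the associated flat bundle back
to a bundle $\mathcal F$ on $\widehat\Gamma(\C)$. Loops based at a boundary point
lift to loops, so the monodromy of $\mathcal F$ is still irreducible. Hence
$\mathcal F$ is stable of degree zero \cite{NS}. The flat metric gives a perfect
Hermitian pairing $\mathcal F\otimes\overline{\mathcal F}\to\cO$, positive
definite at real points.

Thus $\cE=\cA\otimes\mathcal F$ is stable and has such a pairing with values in
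$\pi^*\cL$. Put $\cE'=\cE\oplus\iota^*\cE$, where $\iota$ is the covering
involution, or $\cE'=\cE$ if $\widehat\Gamma=\Gamma$. Let $h$ be the pairing on
$\cE'$. Since the slope of $\cE$ exceeds $2\hat g$, its sections take arbitrary
values at any two points. So the evaluation $G\colon H^0(\cE)\otimes\cO\to\cE'$
is onto away from the ramification points. The matrix $Y=G^*hG$ is invariant
under $\iota$, and it descends to a positive matrix of sections of $\cL$.

Let $0\le Y'\le Y$ on $S$, with $Y'\ne0$. Then $Y'$ annihilates $\ker G$ at real
points, hence generically. So $Y'=G^*h'G$ for a rational pairing $h'$ that is
regular away from the ramification points. These points are real, and
$0\le h'\le h$ at nearby real points, so $h'$ is regular everywhere. As $h$ is
perfect, $h'$ corresponds to a nonzero endomorphism of $\cE'$. But $\cE'$ is a
sum of stable bundles of rank $r$ and equal slope, so this endomorphism has
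generic rank at least $r$. Hence $Y'$ has rank at least $r$.
\end{proof}

Let $Z\subseteq\mathbb P(V_\C)$ be an irreducible real curve with normalization
$\Gamma$. For $z\in\Gamma$ we also write $z$ for a vector representing its image.
A positive map $X$ \emph{detects} $Z$ if there is a rational vector-valued
function $x$ on $\Gamma$ such that
\begin{equation}\label{eq:detect}
 \{w\in V_\C\mid X(w)x(z)=0\}=\C z
\end{equation}
for all but finitely many $z\in\Gamma(\C)$.

\begin{proposition}\label{prop:local}
Let $d(C)<\infty$, and suppose that $Z$ is detected by a positive map and meets
$K$ in an infinite semialgebraic set. Let $S$ be the preimage of $K$ in
$\Gamma(\R)$, with its isolated points removed. Then $2g+\gamma\le2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:perm}(3), we may replace $C$ by the smallest face containing
$Z\cap K$, and $X$ by its nondegenerate part on this face. Then no nonzero
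constant vector is annihilated by $X(z)$ for all $z\in Z$. Let $m$ be the size of
$X$.

View $x$ as a nowhere vanishing $m$-tuple of sections of a complex line bundle
$\mathcal N$. For $c\in K$, the entries of $X(c)x$ are not all zero, by
\eqref{eq:detect}. Let $D_c$ be the divisor of their common zeros. Outside a
finite subset of $\Gamma$, a point $z$ occurs in $D_c$ exactly when it lies over
$c$. It then has multiplicity one, because $X(z)\dot x=-X(\dot z)x\ne0$. Each
point of the finite subset occurs in $D_c$ for only finitely many $c\in Z$. Also
$\deg D_c\le\deg\mathcal N$. So there is an effective divisor $D$, with support
$\Delta$, such that each $c\in K$ is of one of two kinds:
\begin{itemize}
\item $c$ is the image of a point $z\in S\setminus\Delta$, and $D_c=[z]$;
\item $D_c\le D$, in which case we call $c$ \emph{residual}.
\end{itemize}

Let $\cA$ be a high power of a line bundle of degree one, and put
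$\cA'=\cA\otimes\mathcal N^{-1}$. If some sections of $\mathcal N$ have common
zero divisor $D'$, their products with $H^0(\cA')$ span $H^0(\cA(-D'))$. This is
the base-point-free pencil trick, valid once $\deg\cA'>\deg\mathcal N+2g-2$. In
particular, the dual of multiplication by $x$ embeds $H^0(\cA)^*$ into
$\C^m\otimes H^0(\cA')^*$. Let $Y$ be the compression of $X\otimes I$ to this
subspace, and let $s$ be its size. Then
\[
 \ker Y(c)=H^0(\cA(-D_c))^\perp\qquad(c\in K).
\]

A linear map $\beta$ from $V$ to Hermitian forms on $H^0(\cA)^*$ is a Hermitian
section of $(\cA\boxtimes\overline\cA)\otimes V^*$ on $\Gamma\times\Gamma$. The
form $\beta(c)$ vanishes on $\ker Y(c)$ exactly when it vanishes on the subscheme
$D_c\times\overline{D_c}$. Imposing this for all residual $c$ defines a subsheaf
$\mathcal J\subseteq\cO\otimes V^*$ of finite colength, independent of $\cA$.

Restricting $\beta$ to the diagonal and evaluating at $z$ gives a section
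$\beta^\flat$ of the bundle $\mathcal M=\cA\otimes\overline\cA\otimes\cO(1)$,
which is naturally oriented over $S$. At $z\in S\setminus\Delta$, it is the value
of $\beta(z)$ on the line $\ker Y(z)$. The same operation maps $\mathcal J$ onto
$\cO(1)(-D_1)$ for a fixed real divisor $D_1$. By Serre vanishing, for $\cA$
large, every real section of $\mathcal M(-D_1)$ equals $\beta^\flat$ for a
Hermitian $\beta$ that vanishes on all residual kernels.

Let $D_2$ arise from $D_1$ by rounding the multiplicities at interior points of
$S$ up to even numbers, and put $\cL=\mathcal M(-D_2)$. This bundle inherits an
orientation over $S$. Its positive matrices of sections are exactly the Hermitian
matrices over $H^0(\mathcal M(-D_1))$ that are positive semidefinite on
$S\setminus\Delta$.

Lift such a matrix $f$ entrywise to a Hermitian $\beta$ as above. Then $\beta$ is
$Y$-positive. Decompose it by Lemma~\ref{lem:perm}(2) into maps $\beta_j$. By
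positivity, each $\beta_j$ also vanishes on the residual kernels. So the
$\beta_j^\flat$ are positive matrices of sections of $\cL$, of rank at most
$s\,d(C)$, and their sum is $f$. This bound does not depend on $f$. Since
$\deg\cL>4\hat g$ for large $\cA$, Proposition~\ref{prop:wild} gives
$2g+\gamma\le2$.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $d=d(C)<\infty$. If an irreducible real curve $Z$ contains an arc that is
relatively open in $\overline E$, then some positive map detects $Z$.
\end{proposition}

\begin{proof}
Let $\mathbb F=\C(\Gamma)$, and let $z\in V\otimes\mathbb F$ be the generic
point, normalized to lie in the affine hull of $K$. For a positive map $X$ put
\[
 W_X=\{w\in V\otimes\mathbb F\mid X(w)\ker X(z)=0\}.
\]
Since $W_{X\oplus X'}=W_X\cap W_{X'}$, there is a smallest such space $W=W_X$.
It is invariant under conjugation, because transposes of positive maps are
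positive. If $W=\mathbb Fz$, then a direct sum of copies of $X$ detects $Z$, with
$x$ the concatenation of a basis of $\ker X(z)$.

Suppose $W\ne\mathbb Fz$. Then $W$ contains a real vector $w$ independent of $z$
and $\dot z$. This is clear if $\dot z\notin W$. If $\dot z\in W$, then
$\ker X(z)$ is closed under differentiation, which gives $\ddot z\in W$. As $Z$
is not a line, we can take $w=\ddot z$.

Parametrize a regular subarc analytically by $c(t)$. It contains a round point.
By perturbing the corresponding function, we obtain on a smaller arc bounded
functionals $\varphi_t$ with $\varphi_t(c(t))=0$ and
$\varphi_t(c)\ge|c-c(t)|^2$ on $\overline E$. We may assume that $w(t)$ is regular
and independent of $c(t),\dot c(t)$ at $t=0$. Choose $\beta_{t,t'}\in V^*$,
analytic in $(t,t')$ near zero, with $\beta_{t,t'}(w(0))=1$ and vanishing on
$c(t)$ and on $(c(t')-c(t))/(t'-t)$.

Put $\sigma_t(c(\tau))=\tau-t$ for $\tau$ in a fixed small interval around zero,
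and $\sigma_t=1$ on the rest of $\overline E$. After scaling $\varphi_t$, we have
for small $t,t'$
\[
 \varphi_t\ge\sigma_t^2,\qquad
 \beta_{t,t'}=\sigma_t\sigma_{t'}\mu_{t,t'}\qquad\text{on }\overline E,
\]
with bounded functions $\mu_{t,t'}$ that converge uniformly to $\mu_{0,0}$.

Given $s$, let $(u_{ij})_{i\le s<j\le2s}$ be a unitary matrix with entries of
modulus $s^{-1/2}$. Choose distinct $t_1,\dots,t_{2s}$ so small that
$|\mu_{t_i,t_j}-\mu_{0,0}|\le1/s$ and $|w(t_i)-w(0)|\le1/s$. Then the matrices
$(u_{ij}\mu_{t_i,t_j}(c))$ have norm at most $1/\varepsilon$, where
$\varepsilon>0$ does not depend on $s$. Hence
\begin{equation}\label{eq:fourier}
 Y=\begin{pmatrix}\operatorname{diag}(\varphi_{t_i})_{i\le s}&
 (\varepsilon u_{ij}\beta_{t_i,t_j})\\
 (\varepsilon u_{ij}\beta_{t_i,t_j})^*&
 \operatorname{diag}(\varphi_{t_j})_{j>s}\end{pmatrix}
\end{equation}
is a positive map. Write $Y=\sum_\nu R_\nu^*X_\nu R_\nu$, with $X_\nu$ of size at
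most $d$ and $X_\nu(u)=I$. The columns $x_{\nu i}$ of $R_\nu$ satisfy
\[
 X_\nu(c(t_i))x_{\nu i}=0,\qquad
 \sum_\nu\|x_{\nu i}\|^2=\varphi_{t_i}(u)\le M .
\]

For each $\nu$, the rank of $X_\nu(c(t_i))$ is below its generic value on $Z$ for
at most $b=d\deg Z$ indices $i$, which we call exceptional. For the other indices
$X_\nu(w(t_i))x_{\nu i}=0$, since $w\in W$. So
$|x_{\nu i}^*X_\nu(w(0))x_{\nu j}|$ is at most
$M\|x_{\nu i}\|\|x_{\nu j}\|$, and it is at most $1/s$ times this unless both
indices are exceptional. Summing, we get
\[
 \varepsilon s^{3/2}=\sum_{i\le s<j}|Y_{ij}(w(0))|
 \le M(b+1)\sum_{\nu,i}\|x_{\nu i}\|^2\le Ms .
\]
This is false for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
(1) Suppose there is such a manifold, of dimension $k\ge2$. It contains a round
point, with function $\varphi$. In affine coordinates
$(x,y)\in\R^k\times\R^{n-1-k}$ centered there, the manifold is a graph
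$y=q(x,x)+o(|x|^2)$ with $q$ symmetric bilinear. The function $\varphi$ depends
only on $y$, and we may assume $\varphi(q(x,x))=|x|^2$. On $\overline E$ we have
$|x|^2+|y|\le M\varphi(y)$.

Consider the cones generated by the points $(1,x/\varepsilon,y/\varepsilon^2)$
with $(x,y)\in\overline E$. They are isomorphic to $C$, and they lie in the fixed
pointed cone given by $x_0\ge0$, $|x|^2\le Mx_0\varphi(y)$ and
$|y|\le M\varphi(y)$. Along a sequence $\varepsilon\to0$, their sets of
normalized generators converge. The limit cone $C_0$ is generated by all points
$(1,\xi,q(\xi,\xi))$ and by certain points $(0,0,\eta)$ with
$|\eta|\le M\varphi(\eta)$. It contains $(0,0,y)$ for all $(x,y)\in K$, so it is
proper. By Lemma~\ref{lem:perm}(1), $d(C_0)<\infty$.

Let $X(x_0,x,y)$ be the symmetric matrix of the real quadratic form
\[
 \varphi(y)v_0^2-2v_0\langle x,v\rangle+x_0|v|^2
 +2\langle v',v_0y-q(x,v)\rangle+M'\varphi(y)|v'|^2
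\]
in $(v_0,v,v')$. At $(1,\xi,q(\xi,\xi))$ this form equals
\[
 |v_0\xi-v|^2+2\langle v',q(\xi,v_0\xi-v)\rangle+M'|\xi|^2|v'|^2 .
\]
For large $M'$ it is nonnegative at both kinds of generators, so $X$ is positive
on $C_0$. For complex $\xi$, the vector $(1,\xi,0)$ is annihilated by $X(w)$
exactly when $w$ is a multiple of $(1,\xi,q(\xi,\xi))$. So $X$ detects the image
of the curve
\[
 \xi_1^4+\xi_2^4=1,\qquad\xi_3=\dots=\xi_k=0 .
\]
This curve has genus three, and its real points lie in $C_0$. This contradicts
Proposition~\ref{prop:local}.

(2) By (1), the semialgebraic set $\overline E$ has dimension at most one. Every
one-dimensional component $Z$ of its Zariski closure contains an arc that is open
in $\overline E$. So Propositions~\ref{prop:detect} and~\ref{prop:local} apply to
$Z$. Finally, by \eqref{eq:detect}, all but finitely many points $z\in Z\cap K$
are exposed by $x(z)^*X(\cdot)x(z)$. Thus $Z\cap E$ and the image of $S$ differ
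by a finite set.
\end{proof}

Together with Proposition~\ref{prop:tame}, the theorem gives the following
classification.

\begin{corollary}\label{cor:moment}
Let $C(S,\cL)$ be a moment cone such that $\cL$ is very ample and every point of
$S$ gives an extreme ray. Its minimal system is subhomogeneous if and only if
$2g+\gamma\le2$.
\end{corollary}

The assumptions hold whenever $\cL$ is the square of a very ample real line
bundle. So every curve piece allowed by Theorem~\ref{thm:curves} occurs, in
arbitrarily high dimension. As a concrete case, fix $m\ge1$ and a union of
$\gamma$ disjoint compact intervals of positive length. Consider the matrix
polynomials of degree at most $2m$ that are positive semidefinite on this set.
The extreme ones have bounded rank, independently of their size, exactly when
$\gamma\le2$.

A variant of the construction \eqref{eq:fourier} gives some algebraicity without
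any assumption on the cone.

\begin{theorem}\label{thm:hypersurface}
If $C^{\min}$ is subhomogeneous and $n\ge3$, then $E$ lies on an algebraic
hypersurface. Consequently, no strictly convex cone of dimension at least four
has a subhomogeneous minimal system.
\end{theorem}

\begin{proof}
Suppose $E$ is Zariski dense, and let $d=d(C)$. The round points are then Zariski
dense too. So for every $s$ there are round points $c_1,\dots,c_{2s}$ such that no
nonzero form of degree at most $d$ vanishes at $b=\binom{n-1+d}{d}$ of them.

Let $\varphi_i$ be the centroid of the set of functionals $\psi\ge0$ on $C$ with
$\psi(c_i)=0$ and $\psi(u)=1$. Each such $\psi$ satisfies $\psi\le n\varphi_i$ on
$C$. For $i\le s<j$, let $\|\beta\|_{ij}$ be the supremum of
$|\beta|/\sqrt{\varphi_i\varphi_j}$ over the interior of $K$. By roundness, this
is a finite norm on the functionals vanishing at $c_i$ and $c_j$. Choose such a
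real functional $\beta_{ij}$ of norm one, and put
$\mu_{ij}=\beta_{ij}/\sqrt{\varphi_i\varphi_j}$.

The signs of the $O(s^3)$ polynomials $\beta_{ij}$ and
$\beta_{ij}^2-(l/s)^2\varphi_i\varphi_j$, $1\le l\le s$, determine all
$\mu_{ij}(c)$ up to $1/s$. These polynomials have degree at most two, so they
realize only $s^{O(n)}$ sign patterns \cite{PR}. Now multiply the entries of a
fixed $s\times s$ matrix with entries in $[-1,1]$ by independent random signs. The
result has norm at most $M\sqrt s$ with probability at least $1-2e^{-s}$
\cite[Theorem~4.4.5]{Ve}. For large $s$, a union bound therefore lets us choose
the signs of the $\beta_{ij}$ so that $\|(\mu_{ij}(c))\|\le\sqrt s/\varepsilon$
for all $c$, with $\varepsilon>0$ independent of $s$.

As in \eqref{eq:fourier}, we obtain a positive map with diagonal entries
$\varphi_i$ and off-diagonal block $(\varepsilon s^{-1/2}\beta_{ij})$. Decompose
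it as before. Since $\det X_\nu$ is a nonzero form, $x_{\nu i}\ne0$ for fewer than
$b$ indices $i$. Moreover
$x_{\nu i}^*X_\nu x_{\nu i}\le n\|x_{\nu i}\|^2\varphi_i$, so
$\|x_{\nu i}^*X_\nu x_{\nu j}\|_{ij}\le n\|x_{\nu i}\|\|x_{\nu j}\|$. Summing gives
\[
 \varepsilon s^{3/2}\le nb\sum_{\nu,i}\|x_{\nu i}\|^2=2nbs,
\]
which is false for large $s$.

If $C$ is strictly convex, then $\partial K=E$ lies on a hypersurface. So $K$ is
the closure of a union of components of its complement, and is semialgebraic.
Theorem~\ref{thm:curves} then gives $n-2=\dim E\le1$.
\end{proof}

\section{Open problems}

We expect that the assumption in Theorem~\ref{thm:curves}(2) is automatic:
\[
 C^{\min}\text{ is subhomogeneous}\quad\Longrightarrow\quad
 C\text{ is semialgebraic}.
\]
Theorems~\ref{thm:three} and~\ref{thm:hypersurface} prove this in dimension three
and for strictly convex cones. We have not proved it in general.

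A full classification would also have to describe how the admissible curves and
the isolated extreme rays can be placed. The inequality $2g+\gamma\le2$ suffices
for a single curve embedded by a complete linear system, but the pentagon and the
lens show that it does not suffice in general. The case without curves is the
subject of the conjecture in \cite[Section~5]{N1}, which we have not addressed
above dimension three.

\end{document}
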